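\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{s^{(0)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Coexistence criteria for a chemostat with variable inputs]{Coexistence criteria for any number of species in a chemostat with variable inputs and delayed response in growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

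\begin{abstract}
We consider $n$ species competing for one nutrient in a chemostat, each with its own uptake function and growth delay. We ask which communities can be kept alive by a nutrient input and a washout rate prescribed in advance. For all $n$, all increasing uptake functions and all delays, one condition on the single-species persistence thresholds is necessary and sufficient for uniform persistence with consumption below supply. Under this condition some periodic input produces a globally attracting positive periodic solution, and other periodic inputs make the composition of the community follow an arbitrary flow map up to a small error. The restriction on consumption can be dropped if there are no delays, or if uptake is linear and the delays are positive. The criterion is then explicit. With linear uptake, any number of species can coexist exactly when faster uptake always comes with a longer delay.
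\end{abstract}

\maketitle

\section{Introduction}

A chemostat is a well-stirred vessel in which microorganisms grow on one limiting nutrient, while fresh medium flows in and culture flows out at the same rate. Under constant operation the classical model generically predicts at most one survivor \cite{SW}. Hutchinson \cite{Hut} proposed that natural communities escape this prediction because their environment keeps changing. Our purpose is to decide for which communities such an escape is possible.

We use the model of \cite{ARS,RC} in its version for several species \cite{Faria}. Given $n\geq2$ and delays $\tau_1,\dots,\tau_n\geq0$, consider for $t\geq 0$
\begin{equation}\label{sys}
\left\{\begin{aligned}
s'(t)&=\big(\si(t)-s(t)\big)D(t)-\sum_{j=1}^n x_j(t)p_j(s(t)),\\
x_i'(t)&=-D(t)x_i(t)+x_i(t-\tau_i)p_i(s(t-\tau_i))e^{-\int_{t-\tau_i}^tD(r)\,dr},\quad 1\leq i\leq n,
\end{aligned}\right.
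\end{equation}
with continuous non-negative data $(s^{in},x^{in})$ on $[-\tau,0]$, where $\tau=\max\tau_i$. The nutrient has concentration $s$ in the vessel and $\si$ in the feed, $x_i$ is the concentration of species $i$, and $D$ is the washout rate. Each uptake function $p_i$ is $C^1$ on $[0,\infty)$, with $p_i(0)=0$ and $p_i'>0$.

Persistence of a single species is well understood. Rodriguez Cartabia \cite{RC} found a necessary and sufficient condition, extending \cite{Ell,EPR}. In the periodic case this condition yields a globally attracting periodic solution \cite{RCS}.

Much less is known for several species, even without delays. Two species can coexist under a periodic feed \cite{Hsu,Smith,HS} or a periodic washout \cite{BHW}, and coexistence of three was found numerically in \cite{LP}. Wolkowicz and Zhao \cite{WZ} gave sufficient conditions for the uniform persistence of $n$ species and an example with three. Neutrally stable periodic orbits are studied in \cite{GR}, and larger communities are treated by approximation and simulation in \cite{BWF}. Armstrong and McGehee \cite{AM} obtained any number of species in a model where each has its own growing season. The idea that different nonlinear responses to one fluctuating resource may suffice goes back to Levins \cite{Lev}. With delays, Faria \cite{Faria} gave sufficient conditions for extinction, for exclusion and for the existence of periodic solutions of System \ref{sys}.

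These works leave open the question behind Hutchinson's proposal: \emph{given $n$ species, is there an input under which all of them persist?} Theorem \ref{main} answers it in terms of the species taken one at a time. To each periodic input we attach the vector of the $n$ thresholds of \cite{RC}. If these vectors do not lie in a half-space, some periodic input produces a globally attracting state with all species present. Conversely, the condition is necessary for uniform persistence with consumption below supply. Without delays, and for linear uptake with positive delays, it is necessary with no such restriction. Theorem \ref{univ} shows that the same condition allows essentially arbitrary dynamics. All our inputs are fixed functions of time, and the state of the culture is never measured. To our knowledge these results are new also without delays.

Section \ref{secmain} states the two theorems. Section \ref{seccases} makes the criterion explicit in several cases and compares it with earlier work. Theorem \ref{main} is proved in Section \ref{secproof}, and the other proofs are in Section \ref{secrest}.

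\section{Main results}\label{secmain}

An \emph{input} is a pair $(\si,D)$ of continuous functions on $\R$, bounded above and below by positive constants. It is \emph{periodic} if the two functions have a common period. We write $\langle f\rangle$ for the mean of a periodic function, $\be_1,\dots,\be_n$ for the standard basis of $\R^n$, and $\one=(1,\dots,1)$.

\begin{defi}[Non-null and well supplied solutions]
A solution is \emph{non-null} if, for each $i$, either $x_i^{in}(0)>0$ or $s^{in}x_i^{in}$ is positive somewhere in $[-\tau_i,0]$. It is \emph{well supplied} if
$$\limsup_{t\to\infty}\frac{\sum_jx_j(t)p_j(s(t))}{D(t)\si(t)}<1.$$
\end{defi}

The last condition says that the nutrient is eventually consumed more slowly than it is delivered. It holds at every equilibrium of a chemostat with constant input.

\begin{defi}[Uniform persistence]
System \ref{sys} is \emph{uniformly persistent} if there is $\delta>0$ such that $\liminf_{t\to\infty}x_i(t)\geq\delta$ for all $i$ and all non-null solutions. The species \emph{can coexist} if this happens for some input.
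\end{defi}

\subsection{Coexistence criteria}

Given a periodic input, let $z$ be the periodic solution of the washout equation
\begin{equation}\label{wash}
z'(t)=\big(\si(t)-z(t)\big)D(t).
\end{equation}
By Lemma \ref{linear} below, the equation
\begin{equation}\label{lin}
c_i'(t)=p_i(z(t))\,c_i(t-\tau_i)
\end{equation}
has a positive solution on $\R$, unique up to a factor. The periodic function $\varphi_i(t)=c_i(t-\tau_i)/c_i(t)$ is the weight introduced in \cite{RC}. Define vectors $\Lambda[z]$ and $r$ by
$$\Lambda_i[z]=\langle p_i(z)\varphi_i\rangle,\qquad r_i=\Lambda_i[z]-\langle D\rangle.$$
By \cite[Theorem 3.1]{RC}, species $i$ cultivated alone is persistent if and only if $r_i>0$. Our criterion is:
\begin{equation}\tag{H}\label{H}
\text{for every $\alpha\in\R^n\setminus\{0\}$ there is a periodic input with $\alpha\cdot r>0$.}
\end{equation}
Equivalently, finitely many of the vectors $r$ span $\R^n$ with positive coefficients. We denote by (H$_0$) the same requirement restricted to vectors with $\alpha\cdot\one=0$.

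\begin{thm}[Coexistence criteria]\label{main}
For any number of species and any delays, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{H} holds.
\item[(b)] For some periodic input, System \ref{sys} has a positive, well supplied periodic solution which is stable and to which every non-null solution converges exponentially.
\item[(c)] For some input, not necessarily periodic, System \ref{sys} is uniformly persistent and has a well supplied non-null solution.
\end{enumerate}
Moreover, {\rm(H$_0$)} holds whenever the species can coexist.
\end{thm}

\subsection{Arbitrary dynamics}

By a \emph{flow map} we mean the map $y(0)\mapsto y(1)$ of an equation $\dot y=f(\sigma,y)$, where $f$ is smooth with compact support in $[0,1]\times\R^{n-1}$. In the next result the species are fixed and only the input changes.

\begin{thm}[Arbitrary dynamics]\label{univ}
Assume \eqref{H}. There are $b_1,\dots,b_n>0$ with the following property. For every flow map $F$ and every $\delta>0$ there are an input of some period $\omega$ and constants $\bar x_i>0$ such that, in terms of
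$$Y_i(t)=\frac1{b_i}\ln\frac{x_i(t)}{\bar x_i}-\frac1{b_n}\ln\frac{x_n(t)}{\bar x_n},\qquad 1\leq i<n,$$
every non-null solution satisfies
\begin{equation}\label{track}
\big|Y((m+1)\omega)-F(Y(m\omega))\big|<\delta,\qquad \frac12\leq\sum_{i=1}^n\frac{x_i(m\omega)}{\bar x_i}\leq3
\end{equation}
for all large integers $m$. There is also a family of positive solutions, continuous in $y\in\R^{n-1}$, for which $Y(0)=y$ and \eqref{track} holds for all $m\geq0$.
\end{thm}

\section{Particular cases and previous results}\label{seccases}

For $s>0$ let $\lambda_i(s)$ be the positive root of $\lambda e^{\lambda\tau_i}=p_i(s)$. The constant input $(s,D)$ has $r=\lambda(s)-D\one$. Letting $D\to\infty$ and $D\to0$, we see that a vector $\alpha$ violating \eqref{H} satisfies
\begin{equation}\label{const}
\alpha\cdot\one\geq0,\qquad \alpha\cdot\lambda(s)\leq0\quad\text{for all }s>0.
\end{equation}

\begin{prop}\label{test}
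Suppose that for every $\alpha\neq0$ with $\alpha\cdot\one=0$ there is $s>0$ with $\alpha\cdot\lambda(s)>0$. Then \eqref{H} holds.
\end{prop}

\begin{proof}
The vectors $\lambda(s)$ span $\R^n/\R\one$ with positive coefficients. Hence some positive combination of them equals $d\one$, and necessarily $d>0$. So \eqref{const} forces $\alpha\cdot\one=0$, and then $\alpha=0$.
\end{proof}

\subsection{Instantaneous response in growth}

For the classical model the answer is complete.

\begin{thm}[Coexistence without delays]\label{ode}
Let $\tau=0$. The species can coexist if and only if $\sum_i\alpha_ip_i$ changes sign on $(0,\infty)$ for every $\alpha\neq0$ with $\sum_i\alpha_i=0$. In that case \eqref{H} holds.
\end{thm}

\begin{proof}
Here $\lambda=p$ and $\Lambda[z]=\langle p(z)\rangle$, so the sign condition is (H$_0$). It is necessary by Theorem \ref{main}, and it implies \eqref{H} by Proposition \ref{test}.
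\end{proof}

Thus the only obstruction is that a weighted mean of the uptake functions of one group of species never exceeds a weighted mean over a disjoint group. The sufficient conditions of \cite{WZ} concern a given input, whereas Theorem \ref{ode} decides whether a suitable input exists.

\subsection{Monod uptake}

Let $p_i(s)=m_is/(a_i+s)$ and $\tau=0$. If two of the $a_i$ are equal, coexistence is impossible by Theorem \ref{ode}. Otherwise put
$$h_l=\sum_{i=1}^n\frac{(-a_i)^l}{m_i\prod_{j\neq i}(a_j-a_i)},\qquad 0\leq l\leq n-1.$$

\begin{cor}
These species can coexist if and only if both Hankel matrices
$$(h_{j+l})_{0\leq j,l\leq(n-1)/2}\qquad\text{and}\qquad(h_{j+l+1})_{0\leq j,l\leq(n-2)/2}$$
are positive definite.
\end{cor}

\begin{proof}
By Theorem \ref{ode}, coexistence is equivalent to \eqref{H}. Without delays, \eqref{H} says that $\alpha\cdot\one>0$ whenever $\alpha\neq0$ and $\alpha\cdot p\geq0$ on $(0,\infty)$. Write $\alpha\cdot p(s)=sP(s)/\prod_j(a_j+s)$. By partial fractions, $\alpha\mapsto P$ is a bijection onto the polynomials $\sum_{l<n}P_ls^l$, and $\alpha\cdot\one=\sum_lP_lh_l$. Such a polynomial is non-negative on $[0,\infty)$ exactly when it is a sum of terms $Q(s)^2$ and $sQ(s)^2$ of degree less than $n$ \cite[Chapter V]{KS}. The claim follows.
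\end{proof}

For $n=2$ and $a_1<a_2$ this reads $m_1<m_2$ and $m_1/a_1>m_2/a_2$, which is the familiar crossing of the two uptake curves. The next example allows any $n$, with or without delays.

\begin{ex}
For every $n\geq 2$ and $T\geq0$, the species with $p_i(s)=is/(i^2+s)$ and $\tau_i=T/i$, $1\leq i\leq n$, satisfy \eqref{H}.
\end{ex}

Indeed, $\lambda_i(s)=i\lambda_1(s/i^2)$, so $\int_0^\infty\lambda_i(s)s^{-3/2}ds$ is finite and independent of $i$. If $\alpha\cdot\one=0$ and $\alpha\cdot\lambda\leq0$, it follows that $\alpha\cdot\lambda\equiv0$. The function $\lambda_1$ is analytic on $[0,\infty)$, bounded and not constant, so it has infinitely many non-zero Taylor coefficients at $0$. Hence $\sum_i\alpha_ii^{1-2l}=0$ for infinitely many $l$, which gives $\alpha=0$. Proposition \ref{test} applies.

\subsection{Coexistence created by the delays}

Species with proportional uptake functions cannot coexist when $\tau=0$. Delays change this completely.

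\begin{thm}[Linear uptake]\label{lineal}
Let $p_i(s)=m_is$ and $\tau_i>0$ for all $i$. The species can coexist if and only if they can be numbered so that
\begin{equation}\label{order}
m_1<m_2<\dots<m_n\qquad\text{and}\qquad\tau_1<\tau_2<\dots<\tau_n.
\end{equation}
In that case \eqref{H} holds. For given $m_i$ and $\tau_i$, the same is true for the Monod functions $p_i(s)=m_is/(1+s/a)$ if $a$ is large enough.
\end{thm}

In a model of serial batch culture, Manhart and Shakhnovich \cite{MS} found that many strains can coexist neutrally when lag and growth times lie exactly on a line. In Theorem \ref{lineal} only the order of the parameters matters, and coexistence is globally attracting.

\subsection{Alternative outcomes and chaos}

In Theorem \ref{univ}, take $F$ mapping each of several disjoint closed balls into its own interior. For small $\delta$, each ball traps the solutions of the family that start in it. So two species satisfying \eqref{H} already admit any number of alternative outcomes. With three species there is chaos.

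\begin{cor}\label{chaos}
Let $n\geq3$ and assume \eqref{H}. There is a periodic input with the following property. For every sequence of signs $(\varsigma_m)_{m\geq0}$, some solution has all $x_i$ bounded away from zero and $\varsigma_mY_1(m\omega)\geq1$ for all $m$.
\end{cor}

\begin{rem}
For general uptake functions with delays, we do not decide what happens when {\rm(H$_0$)} holds and \eqref{H} fails. Under a uniformly persistent input, no non-null solution could then be well supplied. Our constructions vary both $\si$ and $D$ and use long periods and low densities, for which we give no explicit bounds.
\end{rem}

\section{Proof of the main result}\label{secproof}

Solutions are unique, non-negative and defined for all $t\geq0$ \cite{Faria}. A non-null solution has $s(t)>0$ for $t>0$ and $x_i(t)>0$ for $t\geq\tau_i$. Let $k>0$ satisfy $k'=-Dk$, and define $w_i$ by
\begin{equation}\label{defw}
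x_i(t)=k(t)\,w_i(t-\tau_i).
\end{equation}
Then
\begin{equation}\label{eqw}
w_i'(t)=p_i(s(t))\,w_i(t-\tau_i),\qquad t\geq-\tau_i,
\end{equation}
and $s+k\sum_jw_j$ solves \eqref{wash} for $t\geq0$. This is the conservation principle of \cite{Ell,Faria}. Since $w_i$ is non-decreasing on $[-\tau_i,\infty)$, non-null solutions satisfy
\begin{equation}\label{basic}
0\leq(\ln w_i)'\leq p_i(s)\quad\text{for }t\geq0,\qquad \limsup_{t\to\infty}x_i(t)\leq\sup\si.
\end{equation}
The letters $C$ and $\gamma$ denote large and small positive constants, which may change from line to line.

\subsection{Main ideas of the proof}

The washout rate does not appear in \eqref{eqw}. It acts only through the relation $s\approx z-k\sum_jw_j$. We therefore regard $z$ and $k$, instead of $\si$ and $D$, as the functions to be chosen.

We choose $z$ so that all species have the same mean growth rate. At low density they then follow a Lotka--Volterra system whose competition matrix is \emph{linear} in $k$. The function $k$ is constrained, because the washout must be fast enough to produce the decreases of $z$. The main step is to build $z$ so that the attainable matrices still fill a neighbourhood of a positive matrix of rank one (Proposition \ref{design}). To do so we let each species dominate in turn, which allows us to adjust the columns separately. Near a positive matrix of rank one we find both global stability and arbitrary dynamics.

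\subsection{Preliminary results}

That solutions of \eqref{lin} forget their initial shape exponentially fast was proved in \cite[Lemma 4.5]{RC}. We need a version with a forcing term. Fix $i$ and write $I_t=[t-\tau_i,t]$.

\begin{lem}\label{aver}
Let $\mu:\R\to[0,M]$ be continuous. There are $C,\gamma$, depending only on $M$ and $\tau_i$, and a continuous $\psi:\R\to[e^{-M\tau_i},1]$ with the following properties. If $f$ is continuous and
\begin{equation}\label{eqaver}
\theta'(t)=\mu(t)\big(\theta(t-\tau_i)-\theta(t)\big)+f(t),\qquad t\geq t_0,
\end{equation}
then there is a function $\xi$ with $\xi'=\psi f$ and $\xi(t)\in\theta(I_t)$, and
\begin{equation}\label{osc}
\osc_{I_t}\theta\leq Ce^{-\gamma(t-t_0)}\osc_{I_{t_0}}\theta+C\int_{t_0}^te^{-\gamma(t-r)}|f(r)|\,dr.
\end{equation}
If $f=0$, the sets $\theta(I_t)$ decrease with $t$. If in addition $\theta\geq0$ on $I_{t_0}$, then $\theta(t)\geq e^{-M\tau_i}\theta(t_0)$ for $t\geq t_0$. Finally, $\psi(t)$ is continuous in $\mu$ for locally uniform convergence.
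\end{lem}

\begin{proof}
If $\tau_i=0$, take $\psi=1$ and $\xi=\theta$. Let $\tau_i>0$. Suppose first that $f=0$, and allow piecewise continuous data on $I_{t_0}$ with values in an interval $J$. For $t_0\leq t\leq t_0+\tau_i$, variation of constants expresses $\theta(t)$ as an average of these data in which $\theta(t_0)$ has weight at least $e^{-M\tau_i}$. Hence
$$\theta(t)\in e^{-M\tau_i}\theta(t_0)+(1-e^{-M\tau_i})J.$$
This proves the claims for $f=0$. It also shows that the oscillation decays geometrically, so $\theta$ has a limit.

Let $G(\cdot,r)$ be the unforced solution which vanishes before $r$ and equals $1$ at $r$. Put $\psi(r)=\lim_{T\to\infty}G(r+T,r)$. The limit is uniform in $r$ and $\mu$, so $\psi$ is continuous in both. In general,
$$\theta(t)=\theta^0(t)+\int_{t_0}^tG(t,r)f(r)\,dr,$$
where $\theta^0$ is the unforced solution with the same data. This gives \eqref{osc}. The number $\xi(t)=\theta^0(\infty)+\int_{t_0}^t\psi f$ is the limit of the solution whose forcing is switched off at time $t$. Hence it lies in $\theta(I_t)$.
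\end{proof}

A \emph{signal} is a bounded continuous function $z:\R\to(0,\infty)$. Given a positive solution $c_i$ of \eqref{lin} on $\R$, put
$$\varphi_i(t)=\frac{c_i(t-\tau_i)}{c_i(t)},\qquad \mu_i[z]=\frac{c_i'}{c_i}=p_i(z)\varphi_i,\qquad R_i[z]=\psi_i\varphi_i\,p_i'(z)>0,$$
where $\psi_i$ is given by Lemma \ref{aver} for $\mu=\mu_i[z]$. If $w_i$ solves \eqref{eqw} for some function $s$, then $\theta=w_i/c_i$ solves \eqref{eqaver} with
\begin{equation}\label{force}
\mu=\mu_i[z],\qquad f(t)=\varphi_i(t)\big(p_i(s(t))-p_i(z(t))\big)\theta(t-\tau_i).
\end{equation}

\begin{lem}\label{linear}
Let $z$ be a signal with $p_i(z)\leq M$.
\begin{enumerate}
\item[(a)] The solution $c_i$ exists and is unique up to a factor. If uniformly bounded signals converge locally uniformly to $z$, their functions $\mu_i$ converge locally uniformly to $\mu_i[z]$, and their functions $R_i$ converge pointwise to $R_i[z]$.
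\item[(b)] If $w$ is positive and non-decreasing on $[t_1-\tau_i,t_2]$ and solves \eqref{lin} on $[t_1,t_2]$, then
$$\Big|\ln\frac{w(t_2)}{w(t_1)}-\int_{t_1}^{t_2}\mu_i[z]\Big|\leq M\tau_i.$$
\item[(c)] If $z$ is periodic, then $\frac{d}{d\sigma}\Lambda_i[\sigma z]=\langle zR_i[\sigma z]\rangle$ for $\sigma>0$.
\end{enumerate}
\end{lem}

By uniqueness, $\mu_i[z]$ and $R_i[z]$ commute with translations, so they are periodic when $z$ is.

\begin{proof}
(a) Solve \eqref{lin} from constant data at time $-m$ and normalize at $0$. The logarithmic derivatives lie in $[0,M]$, so the Arzel\`a--Ascoli theorem gives a positive solution on $\R$ as $m\to\infty$. The quotient $\theta$ of two such solutions solves \eqref{eqaver} with $f=0$, and $|(\ln\theta)'|\leq M$. For $t\leq0$ we have $\theta(0)\in\theta(I_t)$, so $\theta$ is bounded on $(-\infty,0]$. Letting $t_0\to-\infty$ in \eqref{osc} shows that $\theta'=0$. The continuity statement follows from compactness, uniqueness and Lemma \ref{aver}.

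(b) The quotient $\theta=w/c_i$ satisfies $0\leq\theta\leq e^{M\tau_i}\theta(t_1)$ on $I_{t_1}$. By Lemma \ref{aver}, $e^{-M\tau_i}\leq\theta(t_2)/\theta(t_1)\leq e^{M\tau_i}$.

(c) It suffices to differentiate at $\sigma=1$. Let $\theta$ be the quotient of the solutions for $\sigma z$ and $z$. By \eqref{force},
$$(\ln\xi)'=\psi_i\varphi_i\big(p_i(\sigma z)-p_i(z)\big)\frac{\theta(t-\tau_i)}{\xi(t)}.$$
The left side has long-time mean $\Lambda_i[\sigma z]-\Lambda_i[z]$. By (a), $(\ln\theta)'\to0$ uniformly as $\sigma\to1$, so the last factor tends uniformly to $1$. Divide by $\sigma-1$.
\end{proof}

For a positive $C^1$ function $z$ put $\nu[z]=\max\{0,-z'/z\}$. A periodic $z$ solves \eqref{wash} with positive $\si$ and $D$ exactly when $D>\nu[z]$ and $\si=z+z'/D$. Thus the vectors $r$ of periodic inputs are precisely
\begin{equation}\label{net}
\Gamma[z]-d\one,\qquad\text{where}\quad\Gamma[z]=\Lambda[z]-\langle\nu[z]\rangle\one,
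\end{equation}
with $z$ a periodic $C^1$ signal and $d>0$.

We shall join signals as follows. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. The \emph{block} of length $T\geq2$ of a positive $C^1$ function $\tilde z$ is
$$\tilde z(t)^{\chi(t)\chi(T-t)},\qquad 0\leq t\leq T.$$
Finitely many blocks, placed in a row and repeated, form a periodic $C^1$ signal $z$ which depends continuously on their lengths. If an interval $J$ lies in a block of a periodic signal $\tilde z$, Lemma \ref{linear}(b) gives
\begin{equation}\label{block}
\int_J\big(\mu_i[z]-\nu[z]\big)=|J|\,\Gamma_i[\tilde z]+O(1).
\end{equation}
The error depends on the signals used, but not on $J$ or on the lengths.

\subsection{Choice of the competition matrix}

Let $z$ be a $C^1$ signal of period $\omega_0$ with $\Lambda[z]=\Lambda_0\one$. Let $\mathcal K$ be the space of $C^1$ functions with $k(t+\omega_0)=e^{-\Lambda_0\omega_0}k(t)$. For $k\in\mathcal K$ the products $kc_j$ are periodic, and we define a matrix by
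$$A(k)_{ij}=\langle R_i[z]\,c_j\,k\rangle.$$
We call $k\in\mathcal K$ \emph{admissible} if $k>0$ and $k'+\nu[z]k<0$. The admissible functions form a convex cone.

\begin{prop}\label{design}
Assume \eqref{H}. There are such a signal $z$, a normalization of $c_1,\dots,c_n$ and a vector $b\in(0,\infty)^n$ such that $b\one^{T}$ is an interior point of the cone $\mathcal A=\{A(k):k\text{ admissible}\}\subset\R^{n\times n}$.
\end{prop}

\begin{proof}
We write $\equiv$ for equality in $\R^n/\R\one$.

\emph{Step 1. Signals that change the composition.} By \eqref{H} and \eqref{net}, for each $m$ there is $d_m\geq1$ such that $\be_m+d_m\one$ is a positive combination of vectors $\Gamma[\tilde z]$. Join long blocks of these signals, with lengths proportional to the coefficients. By \eqref{block} we obtain a periodic signal $z^m$ such that a positive multiple of $\Gamma[z^m]$ is as close as we wish to $\be_m+d_m\one$. We may therefore fix $z^1,\dots,z^n$ so that all $\Gamma[z^m]$ have positive entries and every element of $\R^n/\R\one$ is a combination of them with strictly positive coefficients.

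\emph{Step 2. A signal that distinguishes the species.} The vectors $R[\tilde z](0)$, for periodic $C^1$ signals $\tilde z$, span $\R^n$. Indeed, let $\alpha$ be orthogonal to all of them. By translation and Lemma \ref{linear}(c), $\alpha\cdot\Lambda[\sigma\tilde z]$ does not depend on $\sigma$, and it tends to $0$ as $\sigma\to0$. Thus $\alpha\cdot r=-\langle D\rangle\,\alpha\cdot\one$ for all periodic inputs. Unless $\alpha=0$, one of $\pm\alpha$ violates \eqref{H}.

Choose $n$ of these signals whose vectors $R(0)$ form a basis. Place blocks of their restrictions to $[-T,T]$ in a row, and extend by $1$ on both sides. For large $T$, Lemma \ref{linear}(a) shows that the resulting signal $z^*$ is such that the values of $R^*=R[z^*]$ span $\R^n$.

\emph{Step 3. The vector $b$.} Put $N_j^*(t)=\exp\int_0^t(\mu_j[z^*]-\nu[z^*])$. Near $-\infty$ we have $z^*=1$, so $(\ln N_j^*)'=\lambda_j(1)>0$ there by uniqueness. Let $\mathcal H$ be the set of non-increasing $C^1$ functions which are constant near $-\infty$ and zero near $+\infty$. Consider the convex cones
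$$\mathcal C_j=\Big\{\int_\R R^*N_j^*h\,dt:\ h\in\mathcal H\Big\}\subset\R^n.$$
We claim that they have a common interior point.

The continuous function $\min_j(\ln N_j^*)'$ is a positive constant near $-\infty$. Hence there is a positive integrable $C^1$ function $g$ with $(\ln g)'<\min_j(\ln N_j^*)'$ on $\R$. Each $g/N_j^*$ is positive and decreasing, so it is a pointwise limit of smaller functions in $\mathcal H$. By dominated convergence,
$$b=\int_\R R^*g\,dt\in(0,\infty)^n$$
lies in every $\overline{\mathcal C_j}$. The same holds after adding to $g$ a small multiple, of either sign, of any compactly supported $C^1$ function. By Step 2 and convexity, $b$ is interior to $\overline{\mathcal C_j}$, and hence to $\mathcal C_j$.

\emph{Step 4. The signal $z$.} Choose $T_{jm}>0$ with
$$\sum_mT_{jm}\Gamma[z^m]\equiv\be_{j+1}-\be_j,\qquad \be_{n+1}=\be_1.$$
Let $\Theta:\R^n/\R\one\to\R^n$ be a linear map with $\sum_m\Theta_m(y)\Gamma[z^m]\equiv y$. For large $L$, one period of $z$ consists of $n$ groups. Group $j$ is a copy of $z^*|_{[-L,L]}$, centred at a time $t_j$, followed by blocks of $z^1,\dots,z^n$ of lengths $L^2T_{j1},\dots,L^2T_{jn}$. In the last group we add $\Theta_m(y)$ to the length of the block of $z^m$.

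Estimate \eqref{block} also holds on the copies of $z^*$, with $\lambda_i(1)$ in place of $\Gamma_i[\tilde z]$. Therefore
$$\omega_0\Lambda[z]\equiv y+E(y),\qquad |E(y)|\leq C_1L,$$
where $C_1$ is independent of $L$ and $y$. For large $L$ and $|y|\leq C_1L$, all lengths are at least $L$, and $E$ is continuous by Lemma \ref{linear}(a). Brouwer's theorem gives $y=-E(y)$. With this choice $\Lambda[z]=\Lambda_0\one$ for some $\Lambda_0$.

Normalize by $\ln c_i(t_1)=L^2\delta_{i1}$. Then $(\ln c_i(t_j))_i\equiv L^2\be_j+O(L)$, so
\begin{equation}\label{dom}
c_l(t_j)/c_j(t_j)\to0\quad\text{as }L\to\infty,\qquad l\neq j.
\end{equation}
Put $k_0(t)=\exp(-\int_0^t\nu[z])$ and $N_i=k_0c_i$. On a subinterval $J$ of any block or copy of $z^*$, the function $\ln N_i$ increases by at least $2\gamma|J|-C$, because all $\Gamma_i[z^m]$ and $\lambda_i(1)$ are positive. An interval of length $T$ meets at most $2+T/L$ of these pieces. Hence, uniformly for large $L$,
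\begin{equation}\label{past}
N_i(t-T)\leq Ce^{-\gamma T}N_i(t),\qquad t\in\R,\ T\geq0.
\end{equation}
In particular $\Gamma_0=\Lambda_0-\langle\nu[z]\rangle$ is positive.

\emph{Step 5. The columns.} For $h\in\mathcal H$ and an index $j$, set
$$k(t)=\frac{\omega_0k_0(t)}{N_j(t_j)}\sum_{m\in\mathbb Z}e^{m\Gamma_0\omega_0}h(t+m\omega_0-t_j).$$
The series converges because $\Gamma_0>0$. We have $k\in\mathcal K$, and $k/k_0$ is non-negative and non-increasing. Adding any positive multiple of $k_0(t)e^{-\Gamma_0t}$ makes $k$ admissible, so $A(k)\in\overline{\mathcal A}$. Since $N_l(t+\omega_0)=e^{\Gamma_0\omega_0}N_l(t)$,
$$A(k)_{il}=\int_\R R_i[z](t_j+t)\,\frac{N_l(t_j+t)}{N_j(t_j)}\,h(t)\,dt.$$
The signals $z(t_j+\cdot)$ are uniformly bounded and agree with $z^*$ on $[-L,L]$. By Lemma \ref{linear}(a), \eqref{dom}, \eqref{past} and dominated convergence,
$$A(k)_{il}\to\delta_{lj}\int_\R R_i^*N_j^*h\,dt\qquad\text{as }L\to\infty.$$
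Summing over $j$, we see that every matrix whose $j$-th column lies in $\mathcal C_j$ for each $j$ is a limit of elements of $\overline{\mathcal A}$ as $L\to\infty$. By Step 3 there is a simplex with such vertices and with $b\one^T$ in its interior. For large $L$, the matrix $b\one^T$ is therefore interior to $\overline{\mathcal A}$, and hence to the convex set $\mathcal A$.
\end{proof}

\subsection{The system at low density}\label{seclow}

Assume \eqref{H} and fix $z$, $c_i$ and $b$ as in Proposition \ref{design}. We allow a slow modulation, which is needed only for Theorem \ref{univ}. Let $\beta(t,\sigma)$ and $k(t,\sigma)$ be $C^1$ and $1$-periodic in $\sigma$. Assume that each $\beta(\cdot,\sigma)$ is $\omega_0$-periodic and each $k(\cdot,\sigma)$ is admissible. Let $1/\ep$ be a large multiple of $\omega_0$, and define
\begin{equation}\label{input}
\begin{gathered}
k_\ep(t)=\ep k(t,\ep t),\qquad z_\ep(t)=z(t)+\ep\beta(t,\ep t),\\
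D=-k_\ep'/k_\ep,\qquad\si=z_\ep+z_\ep'/D.
\end{gathered}
\end{equation}
For small $\ep$ this is an input of period $1/\ep$, with positive bounds independent of $\ep$. When we use this input, the constants $C$ and $\gamma$ are independent of $\ep$ and of the solution.

Define $w_i$ by \eqref{defw} with $k_\ep$, and put $\theta_i=w_i/c_i$ and $\kappa_j(t,\sigma)=k(t,\sigma)c_j(t)$. The conservation principle becomes
\begin{equation}\label{cons}
s-z=\ep\Big(\beta-\sum_j\kappa_j\theta_j\Big)+\Delta,\qquad\Delta'=-D\Delta,
\end{equation}
where $\beta$ and $\kappa_j$ are evaluated at $(t,\ep t)$. Let
$$C_0=\max\Big(|\beta|+\sum_j\kappa_j\Big),\qquad K=\frac{3C_0}{\min_{j,t,\sigma}\kappa_j},\qquad M=\max_ip_i(1+\max z).$$
We call a non-null solution \emph{settled} at $t_0\geq0$ if $|\Delta(t_0)|\leq C_0\ep$ and if, on $[t_0-\tau_i,t_0]$, each $\theta_i$ has values in $(0,K]$ and $\ln\theta_i$ is $M$-Lipschitz.

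\begin{lem}\label{reduce}
For small $\ep$, every non-null solution is settled at all large times. For a solution settled at $t_0$ there are $C^1$ functions $\xi_i\in(0,K]$ and $\rho\geq0$ such that, for $t\geq t_0$,
\begin{gather}
|\theta_i(t')-\xi_i(t)|\leq\rho(t)\xi_i(t)\qquad\text{for }t'\in[t-\tau_i,t],\label{R1}\\
\rho'\leq-\gamma\rho+C|s-z|,\qquad\rho(t_0)\leq C\max_i\osc_{[t_0-\tau_i,t_0]}\ln\theta_i,\label{R2}\\
|(\ln\xi_i)'|\leq C|s-z|\leq C\ep,\label{R3}\\
\Big|(\ln\xi_i)'-\ep R_i\Big(\beta-\sum_j\kappa_j\xi_j\Big)\Big|\leq\eta|s-z|+C\big(\ep\rho+|\Delta|\big).\label{R4}
\end{gather}
Here $\eta=\eta(\ep)$ is independent of the solution and tends to $0$ with $\ep$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eqtheta}
\theta_i'(t)=\mu_i(t)\Big(\frac{p_i(s(t))}{p_i(z(t))}\theta_i(t-\tau_i)-\theta_i(t)\Big),\qquad\inf\mu_i>0.
\end{equation}
The function $|\Delta|$ decreases to zero. Once $|\Delta|\leq C_0\ep$, we have $s\leq1+\max z$, so $|(\ln\theta_i)'|\leq M$ by \eqref{basic}. At such times, $\theta_i(t)\geq K$ implies $s(t)\leq z(t)-C_0\ep$.

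Since $s\geq0$, \eqref{cons} shows that $\bar\theta=\limsup\theta_i$ is finite. Choose times tending to infinity along which $\theta_i\to\bar\theta$ and $\theta_i'\to0$. If $\bar\theta\geq K$, then $\limsup p_i(s)/p_i(z)<1$ along these times, which contradicts \eqref{eqtheta}. Hence $\bar\theta<K$, and the first claim follows. A settled solution also stays settled, because \eqref{eqtheta} would give $\theta_i'<0$ at the first time $\theta_i$ reaches a level above $K$. In particular $|s-z|\leq C\ep$ for $t\geq t_0$.

Let $\xi_i$ be given by Lemma \ref{aver} and \eqref{force}. Then
\begin{equation}\label{eqxi}
(\ln\xi_i)'=\psi_i\varphi_i\big(p_i(s)-p_i(z)\big)\frac{\theta_i(t-\tau_i)}{\xi_i(t)}.
\end{equation}
The last factor is at most $e^{M\tau}$, which proves \eqref{R3}. Divide \eqref{osc} by $\xi_i(t)$ and use $\xi_i(r)/\xi_i(t)\leq e^{C\ep(t-r)}$. With a smaller $\gamma$, this gives \eqref{R1} and \eqref{R2} for
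$$\rho(t)=Ce^{-\gamma(t-t_0)}\max_i\osc_{[t_0-\tau_i,t_0]}\ln\theta_i+C\int_{t_0}^te^{-\gamma(t-r)}|s(r)-z(r)|\,dr.$$
Finally, $p_i'$ is uniformly continuous on bounded sets. So by \eqref{R1}, the right side of \eqref{eqxi} differs from $R_i(s-z)$ by at most $\eta|s-z|+C\ep\rho$. Substituting \eqref{cons} and using \eqref{R1} again gives \eqref{R4}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It is clear that (b) implies (c).

\begin{proof}[Proof of the necessary conditions]
Consider a non-null solution for an arbitrary input. Let $t_1\geq\tau+1$ and $T\geq2$. Let $z_T$ be the periodic signal obtained by repeating the block of length $T$ of $s(t_1+\cdot)$. By Lemma \ref{linear}(b), \eqref{defw} and \eqref{basic},
\begin{equation}\label{necess}
\ln\frac{x_i(t_1+T+\tau_i)}{x_i(t_1+\tau_i)}=T\Lambda_i[z_T]-\int_{t_1}^{t_1+T}D+O(1).
\end{equation}
The error depends only on the input and on an upper bound for $s$.

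Suppose that the system is uniformly persistent and that $\alpha$ violates (H$_0$). We follow Volterra's classical exclusion argument. By \eqref{net}, $\alpha\cdot\Lambda[z_T]\leq0$. Taking $t_1=\tau+1$, we get
$$\sum_i\alpha_i\ln x_i(t_1+T+\tau_i)\leq\sum_i\alpha_i\ln x_i(t_1+\tau_i)+C.$$
Pick $j$ with $\alpha_j>0$. Take all initial functions equal to $1$, except $x_j^{in}=\zeta\in(0,1)$. Then $s\leq\max\{1,\sup\si\}$, so $C$ is independent of $\zeta$. On bounded intervals the ratios $x_i/x_i^{in}$ also lie between positive constants independent of $\zeta$. Thus the right side tends to $-\infty$ as $\zeta\to0$. By uniform persistence and \eqref{basic}, the lower limit of the left side as $T\to\infty$ is bounded below independently of $\zeta$. This contradiction proves (H$_0$).

Now assume (c), and let $\alpha\cdot r\leq0$ for all periodic inputs. By \eqref{net}, $\alpha\cdot\one\geq0$ and $\alpha\cdot\Gamma[z_T]\leq0$. Use the well supplied solution. For large $t$ it satisfies $s'\geq-Ds+\gamma$, and hence $\nu[s]\leq D-\gamma$ with a smaller $\gamma$. The functions $\ln s$, $s'$ and $\ln x_i$ are bounded for large $t$. For a fixed large $t_1$, \eqref{necess} therefore gives
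$$T\,\Gamma[z_T]=\one\int_{t_1}^{t_1+T}\big(D-\nu[s]\big)+O(1).$$
The integral tends to infinity with $T$, so $\alpha\cdot\one\leq0$. Thus $\alpha\cdot\one=0$, and $\alpha=0$ by (H$_0$). This proves (a).
\end{proof}

\begin{proof}[Proof of the sufficient condition]
Assume \eqref{H}. By Proposition \ref{design} there are $d>0$ and an admissible $k$ with
$$A(k)_{ij}=b_i(1+d\,\delta_{ij}).$$
Use the input \eqref{input} with this $k$ and with $\beta=\sum_j\kappa_j$, both independent of $\sigma$. Then
$$s^*=z,\qquad x_i^*(t)=\ep k(t)c_i(t-\tau_i)$$
is a positive periodic solution, corresponding to $\theta_i=1$ and $\Delta=0$. Its consumption is $O(\ep)$, so it is well supplied for small $\ep$.

Consider a solution settled at $t_0$ and put $u=\xi-\one$. By \eqref{cons} and \eqref{R1},
\begin{equation}\label{sz}
|s-z|\leq C\ep(|u|+\rho)+|\Delta|.
\end{equation}
Let $P(t)$ be a periodic matrix with $P_{ij}'=(R_i\kappa_j-A(k)_{ij})/b_i$. It exists because the right side has mean zero. We add a small correction to Volterra's Lyapunov function:
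$$V=\sum_i\frac{\xi_i-1-\ln\xi_i}{b_i}+\ep\,u\cdot Pu.$$
Since $\xi_i\leq K$, the sum is at least $\gamma|u|^2$, and for small $\ep$ the function $V$ lies between one half and twice this sum. The derivative of the sum is $\sum_iu_i(\ln\xi_i)'/b_i$. By \eqref{R3} and \eqref{R4},
$$V'\leq-\ep(\one\cdot u)^2-\ep d|u|^2+C|u|\big((\eta+\ep)|s-z|+\ep\rho+|\Delta|\big).$$
Using \eqref{sz}, \eqref{R2}, \eqref{cons} and Young's inequality, we obtain for small $\ep$
\begin{align*}
V'&\leq-\tfrac12\ep d|u|^2+C\ep\rho^2+C\ep^{-1}\Delta^2,\\
(\rho^2)'&\leq-\gamma\rho^2+C\ep^2|u|^2+C\Delta^2,\\
(\Delta^2)'&\leq-\gamma\Delta^2.
\end{align*}
Hence we can fix $\ep$, independently of the solution, so that $W=V+\rho^2+\ep^{-2}\Delta^2$ satisfies
\begin{equation}\label{lyap}
W'\leq-\tfrac14\ep d\,\big(|u|^2+\rho^2+\ep^{-2}\Delta^2\big).
\end{equation}

In particular $W$ is bounded, so each $\xi_i$ stays away from zero. Along the solution, $V$ is then at most a constant times $|u|^2$, and \eqref{lyap} shows that $W\to0$ exponentially. Since $x_i(t)/x_i^*(t)=\theta_i(t-\tau_i)$, estimates \eqref{R1} and \eqref{sz} give exponential convergence to $(s^*,x^*)$. By Lemma \ref{reduce} this applies to every non-null solution.

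Finally, by continuous dependence, a solution starting near $(s^*,x^*)$ is settled at $t_0=\tau$ with $W(\tau)$ small. As $W$ does not increase, the periodic solution is stable.
\end{proof}

\begin{rem}
The input need not be tuned exactly to the species. Replace each $p_i$ by an uptake function within $\ep^2$ of it on $[0,1+\max z]$, and keep the input. The forcing \eqref{force} changes by $O(\ep^2)\theta(t-\tau_i)$. Solutions settle as before, and \eqref{lyap} holds with an extra term $C\ep^3$. For small $\ep$ we then have $W\leq1$ eventually, so the system remains uniformly persistent.
\end{rem}

\section{Remaining proofs}\label{secrest}

\subsection{Proof of Theorem \ref{univ}}

Let $b$ be given by Proposition \ref{design}. For $y\in\R^{n-1}$ put $y_n=0$ and
$$q_j(y)=e^{b_j(y_j+\ell(y))},$$
where $\ell(y)$ is determined by $\sum_{j=1}^nq_j(y)=1$. The next lemma follows the duality argument for sigmoids of \cite{Cyb} and the approximation of flows by switching used in \cite{LLS}. Confining a competitive system to a simplex by a strong common term, as we do afterwards, is an idea of Smale \cite{Smale}.

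\begin{lem}\label{neuron}
Every flow map is a uniform limit on $\R^{n-1}$ of time-one maps of equations
\begin{equation}\label{eqneuron}
\dot y=B(\sigma)\,q_n(y+v(\sigma)),
\end{equation}
where $B,v:[0,1]\to\R^{n-1}$ are smooth and vanish near $0$ and $1$.
\end{lem}

\begin{proof}
Differentiation gives
$$\partial_lq_j=b_jq_j\Big(\delta_{jl}-\frac{b_lq_l}{b\cdot q}\Big).$$
So every derivative of $q_n$ is a smooth function of $q$ on the closed simplex, and is bounded. Hence $Q=\partial_1\cdots\partial_{n-1}q_n$ is a uniform limit of linear combinations of translates of $q_n$. The same formula shows by induction that $|Q|\leq Cq_1\cdots q_n$. Since all $y_j+\ell\leq0$, this gives $|Q(y)|\leq Ce^{-\gamma|y|}$.

The integral of $Q$ over $[-T,T]^{n-1}$ is the alternating sum of the values of $q_n$ at the vertices. These values tend to $1$ at $(-T,\dots,-T)$ and to $0$ at the other vertices, so $\int Q\neq0$. The Fourier transform of $Q$ is therefore real analytic and non-zero on a dense set. Consequently, a finite measure which annihilates all translates of $Q$ is zero. By the Hahn--Banach theorem, these translates span a dense subspace of $C_0(\R^{n-1})$.

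The field $f(\sigma,y)$ defining the flow map is thus a uniform limit of fields which, on each interval of a partition of $[0,1]$, have the form $\sum_{l=1}^NB^lq_n(y+v^l)$. By Gr\"onwall's inequality the time-one maps converge uniformly. Each summand is bounded and globally Lipschitz, so rapid cyclic switching among the fields $NB^lq_n(y+v^l)$ approximates the flow of the sum uniformly. This gives \eqref{eqneuron} with piecewise constant $B$ and $v$. Finally, approximate these in $L^1$ by uniformly bounded smooth functions vanishing near $0$ and $1$, and use Gr\"onwall's inequality again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Choose $B$ and $v$ so that the time-one map of \eqref{eqneuron} is within $\delta/3$ of $F$. Extend them periodically and put $B_n=v_n=0$.

\emph{Step 1.} For large $\Omega$ consider the Lotka--Volterra system
\begin{equation}\label{LV}
\frac{d}{d\sigma}\ln X_i=b_i\big(\Omega(1-S)+\dot v_i+B_iX_n\big),\qquad S=\sum_jX_j.
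\end{equation}
The function $U=1/S$ satisfies
$$\dot U=-\frac{b\cdot X}{S}\big(\Omega(U-1)+O(U+1)\big).$$
Therefore, with constants independent of $\Omega$ and of the positive solution,
\begin{equation}\label{simplex}
|U(\sigma)-1|\leq e^{-\gamma\Omega\sigma}|U(0)-1|+C/\Omega.
\end{equation}
Put $y_i=b_i^{-1}\ln X_i-b_n^{-1}\ln X_n-v_i$, so that $\dot y=BX_n$. There is a scalar $\zeta$ with $X_j=q_j(y+v)e^{b_j\zeta}$ for all $j$. The differences $X_j-q_j(y+v)$ thus have the same sign, and
$$|X_n-q_n(y+v)|\leq|S-1|.$$
If $|U(0)-1|\leq1/2$, then $\int_0^1|S-1|\leq C/\Omega$ by \eqref{simplex}. For large $\Omega$, comparison with \eqref{eqneuron} gives
\begin{equation}\label{LVmap}
|y(1)-F(y(0))|<2\delta/3\qquad\text{whenever }|U(0)-1|\leq1/2.
\end{equation}

\emph{Step 2.} By Proposition \ref{design}, there is an admissible $k_*$ with $A(k_*)=b\one^T$, and the linear map $A$ is onto. Choose $k_i\in\mathcal K$ with $A(k_i)=b_i\be_i\be_n^T$, for $1\leq i\leq n$, and set
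$$k(t,\sigma)=\Omega k_*(t)-\sum_iB_i(\sigma)k_i(t),\qquad\beta(t,\sigma)=\sum_i\big(\Omega+\dot v_i(\sigma)\big)k_i(t)c_n(t).$$
Fix $\Omega$ so large that $k(\cdot,\sigma)$ is always admissible, \eqref{LVmap} holds, and both $e^{-\gamma\Omega}$ and $C/\Omega$ in \eqref{simplex} are at most $1/8$. For fixed $\sigma$ and $X$, the mean over $t$ of $R_i(\beta-\sum_j\kappa_jX_j)$ is the right side of \eqref{LV}.

\emph{Step 3.} Use the input \eqref{input}, with $\omega=1/\ep$ and $\bar x_i=\ep k(0,0)c_i(-\tau_i)$. Then
$$x_i(m\omega)/\bar x_i=\theta_i(m\omega-\tau_i).$$
The family in the statement has the initial data
$$s^{in}=z,\qquad x_i^{in}(t)=q_i(y)\,k_\ep(t)\,c_i(t-\tau_i).$$
By \eqref{eqw}, $\theta_i=q_i(y)$ on $[-\tau_i,0]$. These solutions are therefore settled at $0$, with $\rho(0)=0$, $\xi(0)=q(y)$ and $Y(0)=y$. By \eqref{R2} and \eqref{R3} they satisfy $\rho\leq C\ep$ for all $t\geq0$. Every non-null solution is settled and satisfies this bound for large $t$.

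Consider an interval $[m\omega,(m+1)\omega]$ on which the solution is settled and $\rho\leq C\ep$. The integral of the right side of \eqref{R4} over this interval is at most $C(\eta+\ep)$. On each subinterval of length $\omega_0$, both $\xi$ and $\ep t$ vary by $O(\ep)$. Integrating \eqref{R4} over these subintervals shows that $\sigma\mapsto\xi((m+\sigma)\omega)$ satisfies the integral form of \eqref{LV} on $[0,1]$, with an error at most $C(\eta+\ep)$.

Let $X$ solve \eqref{LV} with $X(0)=\xi(m\omega)$. Both $X$ and $\xi$ are bounded above by a constant, and the exponential function is Lipschitz on half-lines bounded above. By Gr\"onwall's inequality,
\begin{equation}\label{close}
|\ln\xi_i((m+1)\omega)-\ln X_i(1)|\leq C(\eta+\ep).
\end{equation}
Put $U_m=1/\sum_j\xi_j(m\omega)$. For small $\ep$, \eqref{simplex} and \eqref{close} give
$$|U_{m+1}-1|\leq\tfrac14|U_m-1|+\tfrac14.$$
Thus $|U_m-1|\leq1/2$ for all large $m$, and for all $m\geq0$ along the family, where $U_0=1$. Now \eqref{LVmap}, \eqref{close} and \eqref{R1} yield \eqref{track} for small $\ep$.
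\end{proof}

\subsection{Proof of Theorem \ref{lineal}}

\begin{proof}
If \eqref{order} cannot be arranged, there are $i\neq j$ with $m_i\geq m_j$ and $\tau_i\leq\tau_j$. For every signal, and for either form of the uptake functions,
$$c_i'(t)\geq p_j(z(t))\,c_i(t-\tau_j).$$
By the method of steps, $c_i$ is bounded below by a positive multiple of $c_j$ for $t\geq0$. Hence $\Lambda_i\geq\Lambda_j$ for periodic signals, and $\be_j-\be_i$ violates (H$_0$). By Theorem \ref{main} the species cannot coexist.

Now assume \eqref{order} and linear uptake. Fix $1\leq l<n$. We use two pulses, spaced so that only species $1,\dots,l$ can turn the first into biomass in time to consume the second. Choose $0<h<\tau_1$ and $T$ with
$$\tau_l+h<T<\tau_{l+1}-h.$$
Let $g$ be a smooth function supported in $[0,h]$ which increases from $0$ to $1$ and then decreases to $0$. For large $S$, let $z$ have period $\omega=T+h+\tau$, with
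$$z(t)=1+Sg(t)+Sg(t-T),\qquad0\leq t\leq\omega.$$
Then $\omega\langle\nu[z]\rangle=2\ln(1+S)$.

We write $\asymp$ for equality up to factors bounded above and below independently of $S$. Outside the pulses, $0\leq c_i'/c_i\leq m_i$. If $0\leq t_2-t_1\leq\tau_i$, then
$$m_ic_i(t_1-\tau_i)\int_{t_1}^{t_2}z\ \leq\ c_i(t_2)\ \leq\ c_i(t_1)\Big(1+m_i\int_{t_1}^{t_2}z\Big).$$
Thus $c_i(t_2)\asymp Sc_i(t_1)$ if such an interval contains a pulse and no pulse meets $(t_1-\tau_i,t_1)$. For $i>l$ this applies to $[0,T+h]$, and gives $c_i(\omega)\asymp Sc_i(0)$. For $i\leq l$ it applies to both $[0,h]$ and $[T,T+h]$, and gives $c_i(\omega)\asymp S^2c_i(0)$. Therefore
$$\frac{\omega\,\Gamma[z]}{\ln S}\to-\sum_{i>l}\be_i\qquad\text{as }S\to\infty.$$

Let $\alpha\cdot r\leq0$ for all periodic inputs. By \eqref{net}, we have just shown that $\sum_{i>l}\alpha_i\geq0$ for $1\leq l<n$. By \eqref{const} this also holds for $l=0$. Since $\lambda_i(s)/s\to m_i$ as $s\to0$, \eqref{const} gives, with $m_0=0$,
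$$0\geq\sum_i\alpha_im_i=\sum_{l=0}^{n-1}(m_{l+1}-m_l)\sum_{i>l}\alpha_i.$$
All the inner sums must vanish, so $\alpha=0$. This proves \eqref{H}.

For the Monod functions, $\Lambda[z]$ is the linear-uptake value at the signal $z/(1+z/a)$. By Lemma \ref{linear}(a), it tends to the linear-uptake value at $z$ as $a\to\infty$. A finite set spanning $\R^n$ with positive coefficients keeps this property under small perturbations. Hence \eqref{H} holds for large $a$.
\end{proof}

\subsection{Proof of Corollary \ref{chaos}}

\begin{proof}
Let $Q_\pm\subset\R^{n-1}$ be the closed cubes of side $2$ centred at $(\pm2,0,\dots,0)$. On them put
$$F(y)=\Big(4(y_1\mp2),\ \frac{y_2}4\pm\frac12,\ \frac{y_3}4,\dots,\frac{y_{n-1}}4\Big).$$
These are orientation-preserving embeddings with disjoint images. Since $n-1\geq2$, the disc and isotopy extension theorems \cite[Chapter 8]{Hirsch} extend them to a flow map. Apply Theorem \ref{univ} with $\delta=1/4$, and restrict the family to $y=(y_1,0,\dots,0)$.

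We construct nested compact intervals $J_m$ of values of $y_1$ with two properties. First, $Y(l\omega)\in Q_{\varsigma_l}$ for $l\leq m$. Second, $Y_1(m\omega)$ ranges over all of $[2\varsigma_m-1,2\varsigma_m+1]$. Start with $J_0=[2\varsigma_0-1,2\varsigma_0+1]$. By \eqref{track}, on $J_m$ the range of $Y_1((m+1)\omega)$ contains $[-3,3]$, while the other coordinates stay in $[-1,1]$. By continuity, $J_{m+1}$ exists.

Any point of $\bigcap_mJ_m$ gives the required signs. Along this solution $Y(m\omega)$ is bounded, so \eqref{track} bounds every $x_i(m\omega)$ away from zero. Since $x_i'\geq-Dx_i$, the same holds at all times.
\end{proof}

\end{document}
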